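\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Int}{Int}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Real quintic threefolds]
{On the first Betti number of real quintic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Smith inequality bounds the first mod $2$ Betti number of the real locus
of a nonsingular quintic threefold by $103$. We prove that this bound is sharp
by constructing a maximal real quintic with connected real locus. The Hilbert
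square of this Calabi--Yau threefold is maximal as well. The same construction
gives a maximal real quintic with $24$ components.
\end{abstract}

\maketitle

\section{Introduction}

The real and the complex points of a projective variety $X$ defined over $\RR$
are related by the Smith inequality between their $\FF_2$-Betti numbers,
\begin{equation}\label{smith}
\sum_i\beta_i(X(\RR))\le\sum_i\beta_i(X(\CC)),
\end{equation}
and $X$ is called \emph{maximal} when the two sides agree. Finding sharp bounds
for the individual Betti numbers of real hypersurfaces is part of Hilbert's
sixteenth problem. Little is known about it beyond curves and surfaces; see
\cite{DK} for a survey.

A nonsingular quintic threefold $X\subset\PP^4$ has total Betti number $208$,
and its real locus is a non-empty closed $3$-manifold. By Poincar\'e duality,
\eqref{smith} becomes
\begin{equation}\label{smith5}
\beta_0(X(\RR))+\beta_1(X(\RR))\le104.
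\end{equation}
Hence $\beta_1(X(\RR))\le103$, with equality exactly when $X$ is maximal and
$X(\RR)$ is connected. For Calabi--Yau hypersurfaces of lower dimension these
two properties are incompatible: a maximal plane cubic has two components, and
a maximal quartic surface has $2$, $6$ or $10$.

The real loci of Calabi--Yau threefolds have been studied by means of
Lagrangian torus fibrations and mirror symmetry by R.~Casta\~no-Bernard and
D.~Matessi \cite{CM}, H.~Arg\"uz and T.~Prince \cite{AP}, and D.~Matessi and
A.~Renaudineau \cite{MR}. In this way Matessi \cite{Ma} found a connected real
quintic with $\beta_1=101$. For hypersurfaces obtained by primitive
combinatorial patchworking, A.~Renaudineau and K.~Shaw \cite{RS} proved the
inequalities
\begin{equation}\label{hodge}
\beta_q(X(\RR))\le\sum_p h^{p,q}(X),
\end{equation}
which for quintics read $\beta_0\le2$ and $\beta_1\le102$. I.~Itenberg and
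O.~Viro used that method to construct asymptotically maximal hypersurfaces
\cite{IV}, and have announced maximal ones in all degrees and dimensions (see
\cite{De}). A maximal quintic produced by primitive patchworking necessarily
has $(\beta_0,\beta_1)=(2,102)$. To our knowledge, no real quintic with a
larger first Betti number was known. We show that the last remaining value
occurs.

\begin{thm}\label{main}
There is a nonsingular real quintic threefold $X\subset\PP^4$ with
$\beta_1(X(\RR))=103$. It is maximal, and $X(\RR)$ is connected.
\end{thm}

A change of sign in the construction gives a maximal quintic which violates
the other inequality in \eqref{hodge}.

\begin{thm}\label{many}
There is a maximal nonsingular real quintic threefold $X$ with
$\beta_0(X(\RR))=24$ and $\beta_1(X(\RR))=80$.
\end{thm}

Combining Theorem \ref{main} with a criterion of V.~Kharlamov and
R.~R\u asdeaconu \cite{KR}, we obtain:

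\begin{cor}\label{square}
There is a nonsingular real quintic threefold whose Hilbert square is maximal.
\end{cor}

The proofs start from a real quintic with a singular point of type
\[
t^2=s^{13}+F(y,z),
\]
where $F$ is a binary form of degree five. This point has Milnor number $192$,
so it absorbs all but $12$ of the $204$ classes of middle dimension. Moreover,
all its deformations by terms of lower weight are realized by quintics. Since
the singularity is a suspension, the problem reduces to one about surfaces in
$\RR^3$. We need a maximal smoothing of $s^{13}+F(y,z)=0$ whose $23$ spheres
all lie on the same side of the unbounded component, and we build it by
patchworking. The remaining $12$ classes come from a plane quintic curve with
six ovals.

\begin{rmk}
Gluing a smoothing into a semi-quasihomogeneous singular point is Viro's method
\cite{Vi}. Our singular quintic is modelled on the classical plane quintic with
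one cusp of type $A_{12}$ (see, for example, \cite{Or}). The Euler
characteristic in Section \ref{euler} is computed as in Itenberg's work on
patchworked surfaces \cite{It}.
\end{rmk}

\subsection*{Notations and conventions}

\begin{itemize}
\item[1)] Homology is taken with coefficients in $\FF_2$, and
$\beta_i=\dim H_i$. Intersection numbers are counted modulo $2$.
\item[2)] The lattice point $(b,c,e)\in\ZZ^3$ stands for the monomial
$s^by^cz^e$, and we write $k=c+e$. Throughout, $\Delta$ is the tetrahedron
\[
\Delta=\{(b,c,e)\in\RR^3_{\ge0}\ :\ 5b+13k\le65\},
\]
with vertices $(0,0,0)$, $(13,0,0)$, $(0,5,0)$ and $(0,0,5)$.
\item[3)] A subdivision of a lattice polytope is \emph{regular} if its cells
are the domains of linearity of a convex piecewise linear function. A
triangulation is \emph{unimodular} if all its simplices have normalized volume
one. Two vertices are \emph{neighbors} if they span an edge.
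\end{itemize}

\section{Preliminaries}

\subsection{Combinatorial patchworking}

Let $\tau$ be a regular unimodular triangulation of $\Delta$, and attach a sign
$\varepsilon(m)$ to each lattice point $m\in\Delta$. Reflecting in the
coordinate planes, we obtain an octahedron $\Delta^*$ with a triangulation
$\tau^*$. For $\sigma_i=\pm1$, its vertex $(\sigma_1b,\sigma_2c,\sigma_3e)$
receives the sign
\[
\sigma_1^b\sigma_2^c\sigma_3^e\,\varepsilon(b,c,e).
\]
Let $K_+$ and $K_-$ be the full subcomplexes of $\tau^*$ spanned by the
positive and by the negative vertices. In each tetrahedron with vertices of
both signs, take the convex hull of the midpoints of the edges joining vertices
of opposite signs. These polygons form a surface which cuts $\Delta^*$ into two
compact PL $3$-manifolds $W_+$ and $W_-$. The manifold $W_\pm$ deformation
retracts onto $K_\pm$, and $W_\pm\cap\partial\Delta^*$ deformation retracts
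onto $K_\pm\cap\partial\Delta^*$.

We use the affine form of Viro's theorem; see \cite{Vi} or
\cite[Chapter 11]{GKZ}.

\begin{thm}\label{viro}
There is a real polynomial $G(s,y,z)$ with Newton polytope $\Delta$, whose
coefficients have the signs $\varepsilon(m)$, such that:
\begin{itemize}
\item[1)] the surface $\{G=0\}\subset\RR^3$ is nonsingular, and there is a
homeomorphism $\RR^3\to\Int\Delta^*$ which takes $\{\pm G\ge0\}$ onto
$W_\pm\cap\Int\Delta^*$;
\item[2)] the truncation of $G$ to the edge $[(0,5,0),(0,0,5)]$ is a binary
form with five distinct real roots.
\end{itemize}
\end{thm}

\subsection{Pulling refinements}

To \emph{pull} a subdivision at a lattice point $p$ is to replace each cell
containing $p$ by the cones with apex $p$ over those of its faces which do not
contain $p$. On every face containing $p$ this induces the pulling at $p$, and
the other faces are left unchanged. Pulling preserves regularity, and pulling
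successively at all the lattice points produces a triangulation in which they
are all vertices \cite[Section 2.1]{HPPS}. Unimodularity will follow from the
next observation.

\begin{lem}\label{unimod}
Let $C$ be a $3$-dimensional lattice polytope of one of the following kinds:
\begin{itemize}
\item[a)] a pyramid of lattice height one;
\item[b)] the convex hull of two segments lying in adjacent parallel lattice
planes, whose primitive directions form a basis of the lattice of these planes;
\item[c)] the convex hull of three parallel segments, possibly reduced to
points, whose projection along the segments is a unimodular triangle.
\end{itemize}
Then every lattice triangulation of $C$ which has all the lattice points of $C$
as vertices is unimodular.
\end{lem}

\begin{proof}
A tetrahedron of such a triangulation contains no lattice point other than its
vertices. In case a) it is the cone over an empty, hence unimodular, triangle
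of the base. In case b) it is the join of two primitive segments. In case c) it
is spanned by two consecutive points of one segment and one point of each of
the other two. In all three cases its normalized volume is one.
\end{proof}

\section{A smoothing with all its spheres on one side}\label{smoothing}

The purpose of this section is to prove the following statement.

\begin{prop}\label{surface}
There are a real binary quintic form $F$ with five distinct real roots and a
real polynomial
\begin{equation}\label{G}
G=s^{13}+F(y,z)+\sum_{5b+13k<65}g_{bce}\,s^by^cz^e,
\end{equation}
with nonsingular zero set in $\RR^3$, such that the sets $U_\pm=\{\pm G\ge0\}$
have the following properties:
\begin{itemize}
\item[1)] $U_-$ has at least $23$ bounded components, and $\beta_2(U_+)\ge23$;
\item[2)] $\chi(U_+)=\chi(U_-)=-49$.
\end{itemize}
\end{prop}

\subsection{The triangulation}

The interior lattice points of $\Delta$ are the points with $c,e\ge1$ and
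\[
k=2,\ 1\le b\le7;\qquad k=3,\ 1\le b\le5;\qquad k=4,\ 1\le b\le2.
\]
There are $7+10+6=23$ of them. We call the four points with $k=3$ and
$b\in\{2,4\}$ \emph{special}, and the other $19$ \emph{ordinary}.

\begin{lem}\label{triang}
There is a regular unimodular triangulation $\tau$ of $\Delta$ such that:
\begin{itemize}
\item[1)] all the neighbors of an ordinary point lie on $\partial\Delta$;
\item[2)] the neighbors of a special point with $(c,e)=(1,2)$ have $c$ even,
and the neighbors of a special point with $(c,e)=(2,1)$ have $e$ even.
\end{itemize}
\end{lem}

\begin{proof}
The map $\pi(b,c,e)=(b,k)$ projects $\Delta$ onto the triangle $\Pi$ with
vertices $(0,0)$, $(13,0)$ and $V=(0,5)$. We call the fiber over a lattice
point a \emph{column}. It is a lattice segment with one end in $\{c=0\}$ and
the other in $\{e=0\}$. Let $\psi$ denote the shear $b\mapsto b+5-k$, which
acts on both $\ZZ^2$ and $\ZZ^3$. It fixes $V$ and sends $(j,0)$ to $(j+5,0)$.

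\smallskip
\emph{Step 1.} Pull $\Pi$ at the points $(j,0)$ with $j=1,3,4,5,6,8,9,10,11$.
This cuts it into triangles with apex $V$. Next, pull the triangle with base
$[1,3]$ at
\[
(2,1),\quad(2,0),\quad(1,1),\quad(1,2),
\]
in this order, and pull the triangles with bases $[6,8]$ and $[11,13]$ at the
images of these points under $\psi$ and $\psi^2$. Finally, pull the triangle
with base $[3,4]$ at $(3,1)$ and then at $(2,2)$, and pull the triangle with
base $[8,9]$ at the images of these two points under $\psi$.

All the resulting triangles are unimodular, except for the following ones,
where $i=0,1,2$:
\begin{itemize}
\item five triangles of normalized area $5$, with an edge $[V,(5i,0)]$ and
opposite vertex $(5i\pm1,0)$;
\item six triangles of normalized area $2$, with an edge $\psi^i[V,(2,1)]$ and
opposite vertex $\psi^i(3,0)$ or $\psi^i(1,2)$.
\end{itemize}
In each of them, the opposite vertex is at lattice distance one from the
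indicated edge.

The preimages of the triangles under $\pi$ form a regular subdivision of
$\Delta$. Among its $2$-faces are the \emph{walls}
\[
R_i=\pi^{-1}[V,(5i,0)],\qquad R_i'=\pi^{-1}\bigl(\psi^i[V,(2,1)]\bigr).
\]
Each of $R_1$ and $R_2$ contains six interior points of $\Delta$, two of which
are special, and each $R_i'$ contains two. The remaining five interior points
are the midpoints of the columns over $\psi^i(1,2)$, $i=0,1,2$, and over
$\psi^i(2,2)$, $i=0,1$.

\smallskip
\emph{Step 2.} Pull at the ends with $e=0$ of these five columns. No cell of
Step 1 contains two of the columns. After this pulling, every $3$-cell
containing the midpoint of such a column is the cone from its end with $e=0$
over a face lying in $\{c=0\}$. All the other lattice points of this cone lie
on $\partial\Delta$. Therefore assertion 1) holds for the five midpoints in any
further refinement.

The cell over the triangle with vertices $V$, $(1,2)$, $(2,1)$ has two facets
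not containing $(1,2,0)$, namely $R_0'$ and the facet in $\{c=0\}$. So it is
cut into a pyramid of height one over $R_0'$ and the convex hull of the
segments
\[
[(1,2,0),(1,0,2)]\quad\text{and}\quad[(0,0,5),(2,0,1)].
\]
These segments lie in the planes $2b+k=4$ and $2b+k=5$, and they are as in
Lemma \ref{unimod} b). The same applies to the images of this cell under $\psi$
and $\psi^2$. Every other cell of Step 1 is of kind a) or c). Hence any
triangulation which refines the present subdivision and uses all the lattice
points is unimodular.

Note also that each of the walls $R_1,R_2,R_0',R_1',R_2'$ is now the common
base of two pyramids of height one, whose apexes lie on $\partial\Delta$. For
$R_1$ and $R_2$ these apexes have $c=e=0$. It remains to control the edges
inside the walls, on which we use $(c,e)$ as coordinates.

\smallskip
\emph{Step 3.} The walls $R_1$ and $R_2$ are copies of the triangle $c,e\ge0$,
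$c+e\le5$. Pull first at the points $(0,3)$ of these two walls. Then pull at
the point $(3,2)$, which is common to all the walls. Then pull at the points
$(4,0)$, $(3,0)$, $(0,2)$ of $R_1$ and $R_2$, in this order.

In each of $R_1$ and $R_2$ this draws the segments joining $(0,3)$ to $(5,0)$,
$(3,2)$, $(4,0)$ and $(3,0)$, and the segment joining $(3,0)$ to $(0,2)$. They
cut the wall into six triangles. Four of these contain exactly one interior
point of $\Delta$ each, in their interior; the four points are $(1,3)$,
$(2,2)$, $(3,1)$ and $(1,1)$. The other two triangles share the edge
$[(0,3),(3,0)]$, which carries the special points, and their only lattice
points off this edge are $(4,0)$ and $(0,2)$. Thus, in any triangulation using
all the lattice points, the neighbors of $(1,2)$ within the wall are $(0,3)$,
$(2,1)$, $(4,0)$, $(0,2)$, and those of $(2,1)$ are $(1,2)$, $(3,0)$, $(4,0)$,
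$(0,2)$.

The wall $R_i'$ is the trapezoid with vertices $(0,1)$, $(1,0)$, $(5,0)$,
$(0,5)$. Pulling at $(3,2)$ draws the segment from $(3,2)$ to $(0,1)$, which
strictly separates its two interior points $(1,2)$ and $(2,1)$. So these two
points are not neighbors in any refinement.

To obtain $\tau$, pull at all the lattice points of $\Delta$, in any order.
\end{proof}

\subsection{The signs}

Give the sign $-$ to the $19$ ordinary points, and the sign $+$ to all the
other lattice points of $\Delta$. Let $G$ be the polynomial provided by Theorem
\ref{viro}. The only lattice points with $5b+13k=65$ are $(13,0,0)$ and those
with $b=0$ and $k=5$. So, after a positive rescaling of $s$, the polynomial $G$
has the form \eqref{G}. The set $U_\pm$ is homotopy equivalent to $K_\pm$.

By Lemma \ref{triang} 1), the copy of an ordinary point in the positive octant
is a negative vertex of $\tau^*$ all of whose neighbors are positive. The
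special points and their neighbors in $\tau$ all have the sign $+$. So, by
Lemma \ref{triang} 2), the vertices $(b,-1,2)$ and $(b,2,-1)$ of $\tau^*$, for
$b=2,4$, are also negative and have only positive neighbors.

Thus $K_-$ has $23$ isolated vertices in the interior of $\Delta^*$. They give
$23$ bounded components of $U_-$. Their open stars are bounded components of
$\RR^3\setminus K_+$, so $\beta_2(K_+)\ge23$ by Alexander duality. This proves
Proposition \ref{surface} 1).

\subsection{The Euler characteristic}\label{euler}

Counting the lattice points of $\Delta^*$ according to the value of $|c|+|e|$,
we find that $\tau^*$ has
\[
f_0=27+4\cdot21+8\cdot15+12\cdot11+16\cdot5+20=463
\]
vertices. It has $f_3=8\cdot13\cdot25=2600$ tetrahedra. The induced
triangulation of $\partial\Delta^*$ is the suspension of a $20$-gon, with poles
$(\pm13,0,0)$, and has $40$ triangles. Hence the numbers of triangles and of
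edges of $\tau^*$ are
\[
f_2=\tfrac12(4f_3+40)=5220,\qquad f_1=f_0+f_2-f_3-1=3082.
\]

The edge vectors at a vertex of a $j$-simplex of $\tau$ are linearly
independent modulo $2$. Therefore, among the copies of this simplex in
$\tau^*$, the proportion of those whose vertices all have the same sign is
exactly $2^{-j}$. It follows that
\begin{equation}\label{sumchi}
\chi(K_+)+\chi(K_-)=463-\frac{3082}{2}+\frac{5220}{4}-\frac{2600}{8}=-98.
\end{equation}

The two poles have opposite signs. So $K_+\cap\partial\Delta^*$ and
$K_-\cap\partial\Delta^*$ are cones, and each has Euler characteristic $1$.
Since $W_\pm$ is a compact $3$-manifold,
\[
\chi(W_\pm)=\tfrac12\chi(\partial W_\pm)
=\tfrac12\bigl(\chi(W_+\cap W_-)+1\bigr).
\]
Hence the two terms on the left of \eqref{sumchi} are equal. This completes the
proof of Proposition \ref{surface}. \qed

\subsection{The two suspensions}

\begin{cor}\label{suspension}
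Let $G$ be as in Proposition \ref{surface}, and let
$N_\pm=\{t^2=\pm G\}\subset\RR^4$. These hypersurfaces are nonsingular, and:
\begin{itemize}
\item[1)] $\beta_1(N_+)\ge96$;
\item[2)] $\beta_1(N_-)\ge73$, and $N_-$ has at least $23$ compact components.
\end{itemize}
\end{cor}

\begin{proof}
Nonsingularity follows from that of $B=\{G=0\}$. The manifold $N_\pm$ is the
union of two copies of $U_\pm$ along $B$, and it retracts onto either copy. By
excision,
\[
H_1(N_\pm,U_\pm)\cong H_1(U_\pm,B)\cong H_1(\RR^3,U_\mp)
\cong\widetilde H_0(U_\mp).
\]
Consequently $\beta_1(N_\pm)=\beta_1(U_\pm)+\beta_0(U_\mp)-1$. By Proposition
\ref{surface} 2),
\[
\beta_1(U_\pm)=49+\beta_0(U_\pm)+\beta_2(U_\pm).
\]
The set $U_-$ is unbounded, so $\beta_0(U_-)\ge24$. Together with
$\beta_0(U_+)\ge1$ and $\beta_2(U_+)\ge23$, this gives $\beta_1(U_\pm)\ge73$,
and both estimates follow. Finally, each bounded component of $U_-$ gives a
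compact component of $N_-$.
\end{proof}

\section{A quintic with one real singular point}\label{singular}

In this section $F(y,z)$ is any real binary quintic form with five distinct
real roots. Its zero set cuts $\RR^2$ into ten open sectors, and we call the
five on which $F>0$ \emph{positive}.

\subsection{An auxiliary plane curve}

\begin{lem}\label{curve}
There is a real polynomial $\lambda(y,z)$ of degree two, with $\lambda(0,0)>0$,
such that the curve $C=\{\lambda^2=F\}\subset\RR^2$ is nonsingular and has at
least six compact components. Moreover, every positive sector meets an
unbounded component of $C$.
\end{lem}

\begin{proof}
Choose linear coordinates in which $F(1,0)>0$. Take $\kappa$ so large that $F$
vanishes only at the origin on the double cone $\sqrt\kappa\,|z|\le|y|$, and
put
\[
\ell=(y-1)(y-2)-\kappa z^2,\qquad\lambda=\mu\ell,\qquad\mu\gg0.
\]
By Sard's theorem, for generic $\mu$ the curve $C$ is nonsingular where
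$\ell\ne0$. At a point of $C$ with $\ell=0$, the gradient of $\lambda^2-F$ is
$-\nabla F\neq0$.

The branch $y\le1$ of the hyperbola $\ell=0$ goes around the origin and crosses
each of the ten rays of $\{F=0\}$ once. Both of its ends lie in the sector
containing the negative $y$-axis, where $F<0$. So this branch meets $\{F\ge0\}$
in five disjoint compact arcs. Choose disjoint compact neighborhoods of these
arcs in $\{y<2\}$. For large $\mu$, the function $\lambda^2-F$ is positive on
the boundary of each neighborhood, and it is negative at the interior points of
the arcs. This gives five compact components of $C$.

The region $\{\ell\ge0,\ y\ge2\}$, bounded by the other branch, lies in the
half $y>0$ of the double cone. There $F$ is at least a positive multiple of
$y^5$. So $\lambda^2-F$ is negative on the boundary of this region and outside
a bounded part of it, while for large $\mu$ it is positive at $(3,0)$. This
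gives a sixth compact component.

Finally, consider the arc cut out by a positive sector on a large circle
centered at the origin. The function $\lambda^2-F$ is positive at its ends and
negative at its midpoint. Thus the sector contains points of $C$ arbitrarily
far from the origin.
\end{proof}

\subsection{The quintic}

Let $(x_0:x_1:x_2:y:z)$ be coordinates on $\PP^4$. Homogenize $\lambda$ by
means of $x_2$, so that it becomes a quadratic form in $x_2,y,z$ in which
$x_2^2$ has a coefficient $\lambda_0>0$. Put
\[
q=x_0x_2-x_1^2,\qquad f=x_0q^2-2x_1q\lambda+x_2\lambda^2-F(y,z).
\]
The quintic form $f$ satisfies the two identities
\begin{align}
x_0(f+F)&=(x_0q-x_1\lambda)^2+q\lambda^2,\label{id0}\\
x_2(f+F)&=(x_1q-x_2\lambda)^2+q^3.\label{id2}
\end{align}
Let $Z=\{f=0\}\subset\PP^4(\RR)$, and let $P=(1:0:0:0:0)\in Z$.

In the chart $x_0=1$, the functions
\[
s=-\lambda_0^{3/13}x_1,\qquad t=q-x_1\lambda,\qquad y,\qquad z
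\]
are real analytic coordinates at $P$, because $\partial t/\partial x_2=1$ at
$P$. We give them the weights $10,65,26,26$, respectively. The \emph{leading
term} of a germ at $P$ is its weighted homogeneous part of lowest weight.

\begin{lem}\label{local}
\mbox{}
\begin{itemize}
\item[1)] The leading term of $f$ at $P$ is $t^2-s^{13}-F(y,z)$, of weight
$130$.
\item[2)] Every monomial $m=s^by^cz^e$ with $5b+13k<65$ is the leading term at
$P$ of a real quintic form $f_m$.
\end{itemize}
\end{lem}

\begin{proof}
We have $x_2=x_1^2+t+x_1\lambda$, and $\lambda$ vanishes to second order at
$P$. So the leading term of $x_2$ is $x_1^2$, of weight $20$. Since $y$ and $z$
have weight $26$, the leading term of $\lambda$ is $\lambda_0x_1^4$. The
leading term of $q=t+x_1\lambda$ is then $\lambda_0x_1^5$. By \eqref{id0} we
have $f=t^2+q\lambda^2-F$, and 1) follows.

For 2), write $b=5l+2j+i$ with $i\in\{0,1\}$ and $0\le 2j+i\le4$. The leading
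term of the form $x_1^ix_2^jq^ly^cz^e$ is a nonzero multiple of $m$. Its degree
is
\[
i+j+2l+k=\lceil2b/5\rceil+k.
\]
For $k=0,1,2,3,4$ we have $b\le12,10,7,5,2$, respectively, so this degree is at
most $5$. It remains to multiply by a constant and by a power of $x_0$.
\end{proof}

\begin{lem}\label{loops}
The hypersurface $Z$ is nonsingular away from $P$. There are loops
$\gamma_1,\dots,\gamma_6$ in $Z\cap\{x_2\ne0\}$ and properly embedded surfaces
$T_1,\dots,T_6$ in $Z\setminus\{P\}$ such that
$\gamma_i\cdot T_j=\delta_{ij}$.
\end{lem}

\begin{proof}
On the hyperplane $x_2=0$ we have $\partial f/\partial x_0=x_1^4$. Where
$x_1=x_2=0$, the derivatives of $f$ in $y$ and $z$ are those of $-F$. So $P$ is
the only singular point with $x_2=0$.

In the chart $x_2=1$ we use the coordinates $(q,x_1,y,z)$. By \eqref{id2},
\[
f=(x_1q-\lambda)^2+q^3-F.
\]
The derivatives $\partial f/\partial x_1=2q(x_1q-\lambda)$ and
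$\partial f/\partial q=2x_1(x_1q-\lambda)+3q^2$ have no common zero with
$q\ne0$. For $q=0$ we have $f=\lambda^2-F$. Since $C$ is nonsingular, so is $Z$
in this chart. Moreover, $q$ vanishes transversally on $Z$ along the surface
$C\times\RR$, where $\RR$ is the $x_1$-axis.

Let $O_1,\dots,O_6$ be compact components of $C$, and put $T_i=O_i\times\RR$.
The points $(x_1^2:x_1:1:y:z)$ of $T_i$ tend to $P$ as $|x_1|\to\infty$, so
$T_i$ is properly embedded in $Z\setminus\{P\}$.

Put $u=x_1q-\lambda$, so that $q^3=F-u^2$ on $Z$. The functions $(u,y,z)$ map
$Z\cap\{x_2=1,\ q\ne0\}$ homeomorphically onto $\{u^2\ne F\}\subset\RR^3$. The
part $q<0$ corresponds to $\{u^2>F\}$, which is connected. The part $q>0$
corresponds to $\{u^2<F\}$, which has one component over each positive sector.

Since $C\cap\{F=0\}$ is finite, $O_i$ meets some positive sector. By Lemma
\ref{curve}, this sector also meets an unbounded component $C'$ of $C$. Let
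$\gamma_i$ start in the part $q<0$, cross $T_i$ once into the component of the
part $q>0$ lying over this sector, cross $C'\times\RR$ once, and return to its
starting point within the part $q<0$. Then $\gamma_i\cdot T_j=\delta_{ij}$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{many}}

\subsection{Gluing}

\begin{prop}\label{gluing}
Let $F$ be a real binary quintic form with five distinct real roots. Let $G$ be
a polynomial of the form \eqref{G} such that $N=\{t^2=G\}\subset\RR^4$ is
nonsingular, and let $r$ be the number of compact components of $N$. Then there
is a nonsingular real quintic threefold $X$ with
\[
\beta_0(X(\RR))\ge r+1,\qquad\beta_1(X(\RR))\ge\beta_1(N)+7.
\]
\end{prop}

\begin{proof}
We keep the notation of Section \ref{singular}. For $\rho>0$, let
\[
d_\rho(s,t,y,z)=(\rho^{10}s,\rho^{65}t,\rho^{26}y,\rho^{26}z),
\]
and let $D_\rho$ be the image under $d_\rho$ of the ball
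$s^{26}+t^4+y^{10}+z^{10}\le1$.

The zero set of $\varphi=t^2-s^{13}-F$ is invariant under the dilations
$d_\rho$ and nonsingular away from the origin, so it is transverse to
$\partial D_1$. It is the graph of the function $s=(t^2-F)^{1/13}$, and hence
it meets $\partial D_1$ in a $2$-sphere. The same is true for the zero set of
any function which is $C^1$-close to $\varphi$ near $\partial D_1$. Now
$\rho^{-130}(t^2-G)\circ d_\rho$ tends to $\varphi$ as $\rho\to\infty$, and by
Lemma \ref{local} the function $\rho^{-130}f\circ d_\rho$ tends to $\varphi$ as
$\rho\to0$. Therefore, for large $L$ and small $\eta$,
\[
M_1=N\cap D_L\qquad\text{and}\qquad M_2=Z\setminus\Int D_\eta
\]
are compact smooth $3$-manifolds, each bounded by a $2$-sphere.

We take $L$ so large that $M_1$ contains the compact components of $N$ and
$H_1(M_1)\to H_1(N)$ is onto. We take $\eta$ so small that $M_2$ contains the
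loops $\gamma_i$. By Lemma \ref{loops}, their classes in $H_1(M_2)$ are
linearly independent.

Let $w(m)$ be the weight of a monomial $m$, and let $g_m$ be its coefficient in
$G$. Consider the quintic forms
\[
f_\rho=f-\sum_{w(m)<130}\rho^{\,130-w(m)}g_mf_m,
\]
where $m$ runs over the monomials in $s,y,z$, and $f_m$ is given by Lemma
\ref{local}. As $\rho\to0$, the form $f_\rho$ tends to $f$, and
$\rho^{-130}f_\rho\circ d_\rho$ tends to $t^2-G$ in the $C^1$ topology on
compact subsets of $\RR^4$. By the implicit function theorem, for small $\rho$
the nonsingular part of $\{f_\rho=0\}\subset\PP^4(\RR)$ contains disjoint
copies of $M_1$ and $M_2$. The copy of $M_2$ is close to $M_2$ itself, and the
copy of $M_1$ lies in a small neighborhood of $P$. These copies persist under a
small perturbation of $f_\rho$, which we choose so as to define a nonsingular
real quintic $X$.

The $r$ closed components of $M_1$ are components of $X(\RR)$ disjoint from
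$M_2$. This proves the first inequality.

Since $\partial M_1$ and $\partial M_2$ are spheres, the Mayer--Vietoris
sequence shows that
\[
H_1(M_1)\oplus H_1(M_2)\longrightarrow H_1(X(\RR))
\]
is injective. The copy of $M_1$ lies in the chart $x_0\neq0$, and the copies of
the $\gamma_i$ lie in the chart $x_2\ne0$. Thus the kernel of
$H_1(X(\RR))\to H_1(\PP^4(\RR))$ has dimension at least $\beta_1(N)+6$. This
map is nonzero: as $X$ has odd degree, the cube of the generator of
$H^1(\PP^4(\RR))$ does not vanish on $X(\RR)$. The second inequality follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Apply Proposition \ref{gluing} to the polynomial $G$ of Proposition
\ref{surface}. By Corollary \ref{suspension} 1), the resulting quintic has
$\beta_1(X(\RR))\ge96+7=103$. Inequality \eqref{smith5} then forces
$\beta_1(X(\RR))=103$ and $\beta_0(X(\RR))=1$. \qed

\subsection{End of the proof of Theorem \ref{many}}

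Since $s^{13}$ and $F$ have odd degree, the polynomial $-G(-s,-y,-z)$ is also
of the form \eqref{G}. The corresponding hypersurface $N$ is isomorphic to
$N_-$. By Corollary \ref{suspension} 2) and Proposition \ref{gluing}, there is
a nonsingular real quintic with $\beta_0(X(\RR))\ge24$ and
$\beta_1(X(\RR))\ge80$. By \eqref{smith5}, both inequalities are equalities,
and $X$ is maximal. \qed

\section{Applications}

\subsection{Bounds by Hodge numbers}

The inequalities \eqref{hodge} have been extended, under a torsion-freeness
hypothesis, to a class of real semistable degenerations \cite{AM}. For the
quintic of Theorem \ref{main} we have
\[
\beta_1(X(\RR))=h^{1,1}(X)+h^{2,1}(X)+1,
\]
and for that of Theorem \ref{many} we have
$\beta_0(X(\RR))=h^{0,0}(X)+h^{3,0}(X)+22$. Thus, for every $q$, the inequality
\eqref{hodge} fails for some maximal quintic threefold. In particular, neither
real locus is homeomorphic to that of a quintic obtained by primitive
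patchworking.

\subsection{Proof of Corollary \ref{square}}

Let $X$ be a maximal nonsingular real projective complete intersection of
dimension $n\ge2$. By \cite{KR}, the Hilbert square $X^{[2]}$, with its induced
real structure, is maximal if and only if $\beta_i(X(\RR))=1$ for all
$0\le i<\lfloor n/2\rfloor$. For $n=3$ this condition says that $X(\RR)$ is
connected, so it holds for the quintic of Theorem \ref{main}. \qed

\begin{rmk}
By the same criterion, the Hilbert square of the quintic of Theorem \ref{many}
is not maximal. We do not know which numbers of components occur for maximal
quintic threefolds, nor whether there are maximal hypersurfaces of degree at
least six in $\PP^4$ with connected real locus.
\end{rmk}

\end{document}
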